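# The sentences of analysis that have a universal realizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillermo and Miquey proved that an arithmetical sentence has a universal realizer in Krivine's classical realizability if and only if it is true. We determine which sentences of full second-order arithmetic have a universal realizer. In the usual deterministic calculi, they are exactly the sentences that hold in three models: the ground model, its extension by one Cohen real, and its extension by $\omega_1$ Cohen reals. A realizer using only call/cc can be computed from the sentence. Consequently, the equivalence of truth and universal realizability extends to all of analysis if and only if projective statements are absolute for Cohen forcing. Given a proper class of Woodin cardinals, every true sentence of analysis is realized in every realizability algebra.

## 1. Introduction

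### 1.1 Setting

We work in ZFC, with ground model $V$, and use the framework of [GM]. A *calculus* has countable sets $\Lambda$ of closed terms and $\Pi$ of stacks. Its evaluation relation contains the rules

$$tu\star\pi\succ t\star u\cdot\pi,\qquad \lambda x.t\star u\cdot\pi\succ t\{x:=u\}\star\pi,$$
$$\mathsf{cc}\star t\cdot\pi\succ t\star \mathsf k_\pi\cdot\pi,\qquad \mathsf k_\pi\star t\cdot\pi'\succ t\star\pi .$$

The numerals are $\bar n=\bar s^{\,n}\bar 0$, where $\bar0=\lambda xf.x$ and $\bar s=\lambda nxf.f(nxf)$. A term is *pure* if its only constant is $\mathsf{cc}$.

A calculus is *standard* if its evaluation relation is generated by these four rules and some, possibly none, of the three extra instructions of [GM]:

- $\mathsf{quote}\star t\cdot\pi\succ t\star\bar n_\pi\cdot\pi$, where $n_\pi$ is a code of $\pi$;
- $\mathsf{eq}\star t\cdot t'\cdot u\cdot v\cdot\pi$ reduces to $u\star\pi$ if $t\equiv t'$, and to $v\star\pi$ otherwise;
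- $\mathsf{fork}\star u\cdot v\cdot\pi$ reduces to both $u\star\pi$ and $v\star\pi$.

A *pole* ${\perp\!\!\!\perp}$ is a set of processes closed under anti-evaluation. Each closed formula $A$ has a falsity value $\|A\|\subseteq\Pi$, and $t\Vdash A$ means that $t\star\pi\in{\perp\!\!\!\perp}$ for all $\pi\in\|A\|$. Predicate variables range over all $\mathcal P(\Pi)$-valued functions, universal quantifiers are interpreted by unions, and

$$\|A\Rightarrow B\|=\{t\cdot\pi: t\Vdash A,\ \pi\in\|B\|\},\qquad \|\forall^{\mathsf N}x\,A\|=\{\bar n\cdot\pi:n\in\omega,\ \pi\in\|A(n)\|\}.$$

A *universal realizer* of $A$ is a closed term that realizes $A$ for every pole.

The same definitions apply to any *realizability algebra* [K11, K18]. Such an algebra may be uncountable, and it comes with a fixed pole and a set of proof-like terms. Closed pure terms are interpreted as proof-like terms, in such a way that the four basic rules hold. The algebra is *coherent* if no proof-like term realizes $\bot$.

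The *formulas of analysis* are built from atoms $X(e_1,\dots,e_k)$, with primitive recursive terms $e_i$, by $\Rightarrow$, $\forall^{\mathsf N}x$ and $\forall X$. The other connectives, the existential quantifiers and Leibniz equality have their usual second-order definitions. This class contains the arithmetical formulas of [GM] and all $\Sigma^1_n$ and $\Pi^1_n$ formulas.

### 1.2 Previous results

Building on Krivine [K03, K09], Guillermo and Miquey [GM, Theorem 3] prove that an arithmetical sentence is true if and only if it has a universal realizer. Their Theorem 4 says that true arithmetical sentences are realized in every realizability algebra. The strongest extensions I know are both due to Krivine.

- Every realizability model of ZF contains an inner model that is an elementary extension of the ground model [K15]. By Shoenfield's theorem, $\Sigma^1_2$ and $\Pi^1_2$ sentences are therefore absolute, and true $\Sigma^1_3$ sentences are realized.
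- In one particular uncountable algebra, designed for bar recursion, a sentence of analysis is realized if and only if it is true [K16].

In ZFC the first result cannot be extended to $\Pi^1_3$ sentences, since realizability models over $L$ can contain non-constructible reals; see for example [K12, K18]. Karagila [Ka] suggested comparing the new reals of realizability models with Cohen reals.

### 1.3 New results

Let $\mathbb C$ and $\mathbb C_{\omega_1}$ be the forcings that add one and $\omega_1$ Cohen reals. Define three sets of sentences of analysis:

$$\mathrm{Th}_0=\{\Phi:\Phi\text{ is true}\},\quad \mathrm{Th}_1=\{\Phi:\mathbb C\text{ forces }\Phi\},\quad \mathrm{Th}_{\omega_1}=\{\Phi:\mathbb C_{\omega_1}\text{ forces }\Phi\}.$$

By homogeneity, each is a complete theory. We construct a computable map $\Phi\mapsto\theta_\Phi$ from sentences of analysis to closed pure terms with the following properties.

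**Theorem A.** *In a standard calculus without $\mathsf{fork}$, the following are equivalent for every sentence $\Phi$ of analysis.*

1. *$\Phi$ has a universal realizer.*
2. *$\theta_\Phi$ is a universal realizer of $\Phi$.*
3. *$\Phi\in\mathrm{Th}_0\cap\mathrm{Th}_1\cap\mathrm{Th}_{\omega_1}$.*

*The implication (3)$\Rightarrow$(2) holds in every calculus. In a standard calculus with $\mathsf{fork}$, $\Phi$ has a universal realizer if and only if $\Phi\in\mathrm{Th}_0\cap\mathrm{Th}_1$.*

For arithmetical $\Phi$, condition (3) is just truth, so Theorem A contains [GM, Theorem 3]. It also covers all true $\Sigma^1_3$ sentences.

None of the three theories can be omitted from (3). If $V=L$, the sentences "every real is constructible" and "there is a real from which every real is constructible" distinguish them pairwise.

**Theorem B.** *In every calculus, the set of sentences of analysis with a universal realizer is an intersection of some of $\mathrm{Th}_0,\mathrm{Th}_1,\mathrm{Th}_{\omega_1}$. In every countable realizability algebra, the same holds for the set of sentences of analysis realized by proof-like terms.*

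Here the empty intersection is the set of all sentences, and it corresponds to an incoherent algebra.

*Cohen absoluteness* is the statement that $(\omega,\mathcal P(\omega))^V$ is an elementary substructure of $(\omega,\mathcal P(\omega))^{V[c]}$ for a Cohen real $c$.

**Theorem C.** *For every deterministic calculus, the following are equivalent.*

1. *A sentence of analysis is true if and only if it has a universal realizer.*
2. *Cohen absoluteness holds.*

*The implication (2)$\Rightarrow$(1) holds in every calculus. In particular, (1) follows from projective determinacy, and it holds after adding $\omega_1$ Cohen reals to any model of ZFC.*

For an infinite cardinal $\kappa$, a *$\kappa$-poset* is a poset whose domain is a subset of $\kappa$. Let $\mathrm{Abs}_\kappa$ be the statement that
$$(\omega,\mathcal P(\omega))^{V[g]}\prec(\omega,\mathcal P(\omega))^{V[g][h]}$$
for any two successive, possibly trivial, extensions by $\kappa$-posets. By a theorem of Woodin (see [La]), if there is a proper class of Woodin cardinals, then projective statements with real parameters are absolute between any set-generic extension and any further one. In that case $\mathrm{Abs}_\kappa$ holds for all $\kappa$.

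**Theorem D.** *Assume $\mathrm{Abs}_\kappa$. In every realizability algebra with at most $\kappa$ terms, $\theta_\Phi\Vdash\Phi$ for every true sentence $\Phi$ of analysis. Hence, if there is a proper class of Woodin cardinals, the sentences of analysis realized by proof-like terms in any coherent algebra are exactly the true ones.*

Theorem A also has the following consequence, with no hypothesis beyond ZFC.

**Corollary E.** *In every calculus, each instance of countable or dependent choice for a formula of analysis has a pure universal realizer. So does each sentence of analysis provable in ZFC.*

Indeed, these sentences hold in all three models. The realizers of dependent choice in [K03] and [K16] need, respectively, an extra instruction and a special model. Corollary E makes no claim about formulas with unrelativized individual quantifiers.

**Method and credit.** We isolate a theory whose axioms have realizers that do not depend on the pole, and we study its models. Section 3 rebuilds Krivine's inner model [K15] inside this theory, with self-contained proofs. The main new step is Proposition 7: every real is generic over the inner model for a poset of size at most $\max(|\Lambda|,\omega)$. Its use of infinitary propositional logic follows proofs of Bukovský's theorem [Bu, FFS]. The terms $\theta_\Phi$ are then obtained by proof search.

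## 2. A uniformly realized theory

### 2.1 The language and its interpretation

Let $Z$ be Zermelo set theory with choice and foundation, together with finitely many instances of replacement. We take enough instances to prove the standard facts about cardinals, recursion and forcing used below, both in the universe and in its generic extensions. One finite list suffices for all $\Phi$, because truth in $(\omega,\mathcal P(\omega))$ is defined by a single set-theoretic formula.

Let $S$ be the first-order theory in the language $\{\in,\lhd,\kappa\}$ with these axioms:

- the axioms of $Z$;
- $\kappa$ is an infinite cardinal;
- $\lhd$ is a linear order in which every nonempty definable class has a least element.

Extend $S$ by definitions. For each formula $\psi(y,\vec x)$, add a function symbol for "the $\lhd$-least $y$ with $\psi(y,\vec x)$, or $0$ if there is none". This provides Skolem functions and symbols for all definable functions. In particular, we have the primitive recursive functions, which treat non-integer arguments as $0$. We also have the characteristic function $[\![\psi(\vec x)]\!]\in\{0,1\}$ of each first-order formula $\psi$.

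We write $z_i$ for $z(i)$ when $z$ is a function with domain $\kappa$ and $i\in\kappa$. Otherwise $z_i=\emptyset$.

Let $\mathcal L$ be the second-order language with these function symbols and two unary predicate constants $N$ and $T$. Equality in $\mathcal L$ is Leibniz equality. The relations $\in$ and $\lhd$ enter $\mathcal L$ only through the function symbols.

Now fix a calculus or an algebra, an infinite cardinal $\kappa\ge|\Lambda|$, and an enumeration $(t_i)_{i<\kappa}$ of $\Lambda$. For a calculus we take $\kappa=\omega$ and a bijective enumeration. By reflection, choose a limit ordinal $\lambda>\kappa$ such that $H=V_\lambda$ satisfies $Z$ and is correct about $\mathrm{Th}_0,\mathrm{Th}_1,\mathrm{Th}_{\omega_1}$ and $\mathrm{Abs}_\kappa$. Choose a well-ordering $\lhd$ of $H$, so that $H\models S$.

We interpret $\mathcal L$ with individuals ranging over $H$ and predicate variables ranging over all functions $H^k\to\mathcal P(\Pi)$. This does not change the falsity value of a sentence of analysis, since such a sentence evaluates predicates only at integers. For $n<\omega$ and $i<\kappa$, put

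$$\|Nn\|=\{c\cdot\pi: c\star\bar n\cdot\pi\in{\perp\!\!\!\perp}\},\qquad \|Ti\|=\{c\cdot\pi:c\star t_i\cdot\pi\in{\perp\!\!\!\perp}\}.$$

At all other arguments, $N$ and $T$ have falsity value $\Pi$.

Write $I=\lambda x.x$, $\langle u\rangle=\lambda c.cu$ and $\langle u,v\rangle=\lambda c.cuv$. Then $\langle\bar n\rangle\Vdash Nn$ and $\langle t_i\rangle\Vdash Ti$. The constructors $\langle-\rangle$ and $\langle-,-\rangle$ also realize the introduction of $\exists$ and $\wedge$.

We use Krivine's *adequacy lemma* [K09, K11]: the pure term attached to a derivation in classical second-order logic turns realizers of the hypotheses into a realizer of the conclusion.

We also use three immediate properties of Leibniz equality:

- $I\Vdash a=a$.
- If $e\Vdash a=a$ and $u\Vdash A$, then $eu\Vdash A$.
- If $a\ne b$ and $e\Vdash a=b$, then $eu\Vdash\bot$ for every $u$.

Following Krivine, let $\|a=b\hookrightarrow A\|$ be $\|A\|$ if $a=b$, and $\emptyset$ otherwise. The terms $\lambda te.et$ and $\lambda t.tI$ realize the two directions of
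$$(a=b\hookrightarrow A)\iff(a=b\Rightarrow A).$$
The terms $\lambda f\nu.\nu f$ and $\lambda gn.g\langle n\rangle$ realize the two directions of
$$\forall^{\mathsf N}x\,A\iff\forall x\,(Nx\Rightarrow A).$$

By induction on formulas, we can therefore eliminate $\hookrightarrow$ and $\forall^{\mathsf N}$, and compute pure terms that convert realizers in both directions. These terms do not depend on the pole. In derivations and in models we treat the two constructions as abbreviations for the right-hand sides.

### 2.2 The axioms

The recursively enumerable $\mathcal L$-theory $\mathbb T$ has the following axioms.

**(A1)** The sentence $0=1\Rightarrow\bot$, and every Horn sentence
$$\forall\vec x\,(a_1=b_1\Rightarrow\dots\Rightarrow a_k=b_k\Rightarrow a=b)\qquad(k\ge0)$$
that is provable in $S$.

**(A2)** The sentences $N0$, $\ \forall^{\mathsf N}x\,N(sx)$, and
$$\forall^{\mathsf N}x\,\forall X\,\big(X0\Rightarrow\forall y(Xy\Rightarrow X(sy))\Rightarrow Xx\big).$$

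**(A3)** $\ \forall X\,\big(\forall x\,(\forall y\,([\![y\in x]\!]=1\hookrightarrow Xy)\Rightarrow Xx)\Rightarrow\forall x\,Xx\big)$.

**(A4)** $\ \forall X\,\forall y\,\exists z\,(C_0\wedge C_1\wedge C_2)$, where
$$\begin{aligned}
C_0&:\quad [\![z:\kappa\to\mathcal P(y)]\!]=1,\\
C_1&:\quad \forall i\,\forall x\,\big(Ti\Rightarrow([\![x\in z_i]\!]=1\hookrightarrow Xx)\big),\\
C_2&:\quad \forall x\,\big([\![x\in y]\!]=1\hookrightarrow(Xx\Rightarrow\exists i\,(Ti\wedge[\![x\in z_i]\!]=1))\big).
\end{aligned}$$

**Proposition 1.** *From each axiom of $\mathbb T$ one can compute a closed pure term that realizes it in all the interpretations above.*

*Proof.* The arguments for (A1)–(A3) are standard; see [K18].

(A1) The first sentence is realized by $\lambda e.eI$. A Horn sentence is realized by $\lambda e_1\dots e_k.\,e_1(e_2(\cdots(e_kI)))$. If all its premises are true, so is its conclusion, and $I$ realizes that conclusion. Otherwise, the subterm headed by the first $e_j$ with a false premise realizes $\bot$. In both cases the preceding $e_i$ preserve realizers.

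(A2) Use $\langle\bar0\rangle$, $\lambda n.\langle\bar sn\rangle$ and $I$. For the last, note that $\bar n$ has type $\forall X(X0\Rightarrow\forall y(Xy\Rightarrow X(sy))\Rightarrow X(s^n0))$.

(A3) Let $Y=(\lambda af.f(aaf))(\lambda af.f(aaf))$, so that $Y\star\xi\cdot\pi\succ\xi\star Y\xi\cdot\pi$. If $\xi$ realizes the premise, then $\in$-induction on $x\in H$ shows that $Y\star\xi\cdot\pi\in{\perp\!\!\!\perp}$ for all $\pi\in\|Xx\|$.

(A4) Given $X$ and $y$, define $z\in H$ by
$$z_i=\{x\in y: t_i\Vdash Xx\}\qquad(i<\kappa).$$
Then $I\Vdash C_0$.

If $x\in z_i$ and $\pi\in\|Xx\|$, then $I\star t_i\cdot\pi\in{\perp\!\!\!\perp}$, so $I\cdot\pi\in\|Ti\|$. Hence $\lambda\tau.\tau I\Vdash C_1$.

If $x\in y$ and $t\Vdash Xx$, choose $i$ with $t=t_i$. Then $x\in z_i$ and $\langle t\rangle\Vdash Ti$. Hence $\lambda t.\langle\langle\langle t\rangle,I\rangle\rangle\Vdash C_2$.

These three terms do not depend on $X$, $y$ or $z$. Pairing them and applying $\langle-\rangle$ gives the realizer. ∎

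A *realized theory* is a set $U$ of one of two kinds: the $\mathcal L$-sentences with a universal realizer in a given calculus, or the $\mathcal L$-sentences with a proof-like realizer in a given algebra. By adequacy, $U$ is deductively closed. It contains $\mathbb T$, and it contains $[\![\sigma]\!]=1$ for every first-order sentence $\sigma$ true in $H$.

## 3. The inner model

Classical second-order logic is complete for countable Henkin models with full comprehension. Fix such a model $\mathcal N$ of $\mathbb T$. After taking a quotient, we may assume that Leibniz equality is identity. A *class* is a relation in the second-order part of $\mathcal N$. Every relation definable in $\mathcal N$ with parameters is a class.

By (A1), $B=\{\alpha:[\![\alpha\in2]\!]=1\}$ is a Boolean algebra with $0\neq1$. This is Krivine's algebra $\gimel2$. The terms $[\![\psi]\!]$ take values in $B$ and commute with the Boolean connectives.

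Say that $\psi$ holds *on $\alpha$* if $[\![\psi]\!]\ge\alpha$, and *everywhere* if $[\![\psi]\!]=1$. The following facts are consequences of (A1).

- If finitely many statements hold on $\alpha$, so do their consequences in $S$. If $x=y$ holds everywhere, then $x=y$.
- *Fullness.* For each $\psi$ with parameters there is $y_0$ with $[\![\psi(y_0)]\!]=[\![\exists y\,\psi(y)]\!]$.
- *Mixing.* Given $\alpha\in B$ and $x,y$, there is $w$ that equals $x$ on $\alpha$ and $y$ on $\neg\alpha$.

Axiom (A4) gives the following covering property.

> **(Cov)** Let $X$ be a class each of whose members belongs to $y$ everywhere. Then there is $z$, with $z:\kappa\to\mathcal P(y)$ everywhere, such that $x\in X$ if and only if $[\![x\in z_i]\!]=1$ for some $i\in T$.

### 3.1 The ultrafilter

Let $W=\{x:[\![x\in\kappa^+]\!]=1\}$. For $x,y\in W$, write $x<_\alpha y$ if $x<y$ holds on $\alpha$. This relation is transitive.

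Call $x$ *$\alpha$-bad* if it belongs to a class $C\subseteq W$ in which every element has a $<_\alpha$-predecessor. Every element of $W$ is $0$-bad. We need three further properties.

**(i)** An $\alpha$-bad $x$ has an $\alpha$-bad $<_\alpha$-predecessor, and it is $\beta$-bad for all $\beta\le\alpha$. If $x'\in W$ and $x\le x'$ on $\alpha$, then $x'$ is also $\alpha$-bad. These follow directly from the definition.

**(ii)** An element that is both $\alpha$-bad and $\beta$-bad is $(\alpha\vee\beta)$-bad. To see this, we may assume $\alpha\wedge\beta=0$. Given such an element $x$, take an $\alpha$-bad $x'<_\alpha x$ and a $\beta$-bad $x''<_\beta x$. Mix $x'$ on $\alpha$ with $x''$ on $\neg\alpha$. The result is again both $\alpha$-bad and $\beta$-bad, and it is $<_{\alpha\vee\beta}x$.

**(iii)** No element is $1$-bad, by (A3).

Let $J$ be the class of those $\alpha\in B$ for which an $\alpha$-bad element exists.

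**Lemma 2.** *There is $e\in W$ that is $\alpha$-bad for every $\alpha\in J$.*

*Proof.* Apply (Cov) to $X=\{(\alpha,x):x\text{ is }\alpha\text{-bad}\}$ and $y=2\times\kappa^+$. By the regularity of $\kappa^+$ and fullness, there is $e\in W$ such that the following holds everywhere: for all $i$ and all $a\in2$, if $z_i$ contains a pair $(a,x)$, then it contains a pair $(a,x')$ with $x'<e$.

Suppose $x$ is $\alpha$-bad. Then $(\alpha,x)\in z_i$ everywhere for some $i\in T$. By fullness there is $x'$ such that $(\alpha,x')\in z_i$ and $x'<e$ everywhere. By (Cov), $x'$ is $\alpha$-bad. By (i), so is $e$. ∎

**Lemma 3.** *$D=B\setminus J$ is an ultrafilter.*

*Proof.* By Lemma 2 and (i)–(iii), $J$ is a proper ideal. Suppose that neither $\alpha$ nor $\beta=\neg\alpha$ lies in $J$. Then $<_\alpha$ and $<_\beta$ are both well-founded with respect to classes. We compare their ranks.

Let $\sim$ be the union of all classes that are bisimulations between $(W,<_\alpha)$ and $(W,<_\beta)$. It is a class, and $x\sim y$ holds exactly when
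$$\forall x'<_\alpha x\ \exists y'<_\beta y\ (x'\sim y')\quad\text{and}\quad\forall y'<_\beta y\ \exists x'<_\alpha x\ (x'\sim y').$$
In particular, whether $x\sim y$ holds depends only on the value of $x$ on $\alpha$ and the value of $y$ on $\beta$.

*(a) We cannot have $x\sim y$, $x'\sim y$ and $x'<_\alpha x$.* Take a counterexample with $y$ minimal. From $x\sim y$ we get $y'<_\beta y$ with $x'\sim y'$. From $x'\sim y$ we then get $x''<_\alpha x'$ with $x''\sim y'$. This contradicts the minimality of $y$.

*(b) For all $x,y$, either $x\sim y$, or $x'\sim y$ for some $x'<_\alpha x$, or $x\sim y'$ for some $y'<_\beta y$.* Use induction on $x$, and within it induction on $y$. Suppose the last two alternatives fail. For $x'<_\alpha x$, the induction hypothesis for $(x',y)$ and transitivity give $y'<_\beta y$ with $x'\sim y'$. Symmetrically, each $y'<_\beta y$ is related to some $x'<_\alpha x$. Thus $x\sim y$.

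By (b), if some $x$ is related to no $y$, then every $y$ is related to some $x$. Exchanging $\alpha$ and $\beta$ if necessary, we may assume that every $x$ is related to some $y$.

Apply (Cov) to $X=\{w\in W:w\sim w\}$ and the set $\kappa^+$. Choose $x\in W$ such that, everywhere, each nonempty $z_i$ has an element below $x$. Take $y$ with $x\sim y$, and let $w$ equal $x$ on $\alpha$ and $y$ on $\beta$. Then $w\in X$, so $w\in z_i$ everywhere for some $i\in T$.

By fullness, choose $x'$ such that $x'\in z_i$ and $x'<x$ everywhere. Let $w'$ equal $x'$ on $\alpha$ and $w$ on $\beta$. Then $w'\in z_i$ everywhere, so $w'\in X$. This says that $x'\sim y$, which contradicts (a). ∎

### 3.2 The quotient

Identify $x$ and $y$ when $[\![x=y]\!]\in D$. Put $[x]\in[y]$ when $[\![x\in y]\!]\in D$, and treat the other symbols likewise. Call the resulting countable structure $M$. Fullness gives Łoś's theorem:
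$$M\models\psi([\vec x])\iff[\![\psi(\vec x)]\!]\in D.$$
Thus $M\models S$. If $\mathcal N$ satisfies a realized theory, then $M$ is elementarily equivalent to $H$. We use the same letter for an element of $M$ and for the set of its $M$-elements.

Mixing gives a way to choose representatives.

> **(Rep)** If $\psi(x_0)$ holds everywhere for some $x_0$, and $M\models\psi([x])$, then $[x]$ has a representative for which $\psi$ holds everywhere.

Call a relation on $M$ *visible* if its preimage in $\mathcal N$ is a class. Since $D$ is a class, comprehension shows that visible relations are closed under definitions over $M$. These definitions may use visible parameters and quantifiers over visible relations.

**Lemma 4.** *Every nonempty visible subset of $(\kappa^+)^M$ has a least element.*

*Proof.* Suppose $A$ is a counterexample, and take $e$ from Lemma 2. By (Rep), every element of $A$ has a representative in $W$. Let $C$ be the class of $w\in W$ for which there are $\alpha\in D$ and $x\in W$ such that

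- $[x]\in A$,
- $w=e+x$ on $\alpha$, where $+$ is ordinal addition, and
- $w$ is $\neg\alpha$-bad.

Taking $\alpha=1$ shows that $C$ is nonempty.

Let $w\in C$, with witnesses $\alpha$ and $x$. Choose $x'\in W$ with $[x']\in A$ and $[x']<[x]$. Put $\beta=\alpha\wedge[\![x'<x]\!]$, so that $\beta\in D$.

Since $\alpha\wedge\neg\beta\in J$ and $e\le w$ on $\alpha$, the element $w$ is $(\alpha\wedge\neg\beta)$-bad. By (ii) it is $\neg\beta$-bad. Take a $\neg\beta$-bad $w''<_{\neg\beta}w$. Let $w'$ equal $e+x'$ on $\beta$ and $w''$ on $\neg\beta$. Then $w'\in C$ and $w'<_1w$.

So every element of $C$ is $1$-bad, contradicting (iii). ∎

Let $\mathcal R$ be the family of visible subsets of $\omega^M$. We code relations on $\omega^M$ by sets in the usual way.

**Lemma 5.** *A sentence of analysis holds in $\mathcal N$ if and only if it holds in $(\omega^M,\mathcal R)$.*

*Proof.* By (A2), $N$ is the least class that contains $0$ and is closed under $s$. By induction, each $n\in N$ belongs to $\omega$ everywhere, and is either $0$ or the successor of an element of $N$. The defining equations of the primitive recursive functions hold for such arguments by (A1). By induction again, $N$ is closed under these functions.

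The map $n\mapsto[n]$ from $N$ to $\omega^M$ commutes with them. It is injective, by induction, because the successor function of $\omega^M$ is injective and omits $0$. Its image is visible, contains $0$ and is closed under successor. By Lemma 4 the image is all of $\omega^M$.

Under this bijection, the restrictions of classes to $N$ correspond exactly to the visible relations on $\omega^M$. ∎

**Lemma 6.** *Let $A$ be a visible subset of a set in $M$. There is a sequence $(z_i)_{i<\kappa}$ in $M$ of subsets of that set such that $A$ is the union of those $z_i$ that are contained in $A$.*

*Proof.* We may assume $\emptyset\neq A\subseteq[y]$. By (Rep), we may also assume that $y$ is nonempty everywhere. Apply (Cov) to the class $X$ of those $x$ with $[\![x\in y]\!]=1$ and $[x]\in A$.

Each $a\in A$ has a representative $x\in X$, by fullness and (Rep). Then $x\in z_i$ everywhere for some $i\in T$. By (Rep), every element of $[z_i]$ has a representative that lies in $z_i$ everywhere, and hence lies in $X$. So $a\in[z_i]\subseteq A$, and $[z]$ is the required sequence. ∎

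## 4. Every real is generic

The model $M$ may be externally ill-founded. For an $M$-generic filter $g$, we form $M[g]$ as the quotient of the names by the equalities that are forced by members of $g$. The forcing theorem holds as usual; see [Co]. We identify a subset of $\kappa$ in $M[g]$ with the corresponding subset of $\kappa^M$.

Let $\mathcal G$ be the family of visible filters that are $M$-generic for $\kappa$-posets of $M$. It includes the filter on a one-point poset.

If $g\in\mathcal G$, then every real of $M[g]$ is in $\mathcal R$. Indeed, such a real has the form
$$\sigma^g=\{n:\exists p\in g\ \ (n,p)\in\sigma\}$$
for some $\sigma\subseteq\omega\times\kappa$ in $M$. We now prove the converse.

**Proposition 7.** *For every visible $r\subseteq\kappa^M$ there is $g\in\mathcal G$ with $r\in M[g]$.*

*Proof.* **Step 1: the infinitary theory of $r$.** In $M$, let $F$ be the set of formal terms generated from $0$, $1$ and variables $v_\xi$ ($\xi<\kappa$) by $\neg,\wedge,\vee$ and a $\kappa$-ary operation $\bigwedge$. Define $\bigvee$ by De Morgan's law. Every term has rank below $\kappa^+$.

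There is a visible set $A\subseteq F$ of "true terms", which obeys the usual truth clauses and contains $v_\xi$ exactly when $\xi\in r$. To construct it, consider visible evaluations of the terms of rank below a given ordinal $\eta<\kappa^+$. By Lemma 4, any two of them agree on their common domain. Their unions are visible by comprehension, and each can be extended by one more rank. By Lemma 4 again, such an evaluation exists for every $\eta$. The union of all of them gives $A$.

**Step 2: a family of $\kappa$ terms determines $A$.** Take $(z_i)_{i<\kappa}\in M$ from Lemma 6 for $A\subseteq F$. Working in $M$, choose for each pair $i,j$ a term $b_{ij}\in z_i$ with $\neg b_{ij}\in z_j$, if there is one. Otherwise put $b_{ij}=1$. Let
$$p_i=\bigwedge_{j<\kappa}b_{ij}.$$

We claim that $p_i\in A$ if and only if $z_i\subseteq A$. If $z_i\subseteq A$, then every $b_{ij}$ is in $A$, and so is $p_i$. Conversely, suppose $b\in z_i\setminus A$. Then $\neg b\in A$, so $\neg b\in z_j\subseteq A$ for some $j$. For this $j$ we have $\neg b_{ij}\in z_j\subseteq A$, so $p_i\notin A$.

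It follows that, for every $b\in F$,
$$b\in A\iff\bigvee\{p_i:b\in z_i\}\in A,\tag{$*$}$$
where the join is padded with zeros to have length $\kappa$.

**Step 3: the forcing.** In $M$, let $\equiv$ be the least congruence on $F$ that contains all instances of the Boolean algebra identities, of the identities
$$c_k\wedge\bigwedge_jc_j\equiv\bigwedge_jc_j,\qquad \bigwedge_j(b\vee c_j)\equiv b\vee\bigwedge_jc_j,$$
and of the relations
$$b\equiv\bigvee\{p_i:b\in z_i\}.$$
Then $\mathbb B=F/{\equiv}$ is a Boolean algebra of $M$. The two displayed identities imply that $\bigwedge$ is the infimum in $\mathbb B$.

Congruent terms have the same truth value under $A$. This is clear for the generating pairs, using $(*)$. It is preserved by each rule for generating a congruence. Each rule has at most $\kappa$ premises, so $M$ generates $\equiv$ in $\kappa^+$ stages. Induction on the stages is justified by Lemma 4.

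Thus $A$ induces a visible ultrafilter $G$ on $\mathbb B$. If $E\subseteq\mathbb B$ is a set of $M$ of size at most $\kappa$, then $\bigvee E\in G$ if and only if $E$ meets $G$.

Let $P\in M$ consist of $1$ and the nonzero classes of the terms $p_i$. It has size at most $\kappa$ in $M$, and every element of $\mathbb B$ is the join of the elements of $P$ below it. Put $g=P\cap G$.

The set $g$ is upward closed in $P$. If $p,q\in g$, then $p\wedge q\in G$, so some member of $g$ lies below $p\wedge q$. Hence $g$ is a filter. If $E\in M$ is dense in $P$, then $\bigvee E=1$, so $E$ meets $g$. Hence $g$ is $M$-generic.

Finally, $\xi\in r$ if and only if some $p\in g$ lies below the class of $v_\xi$. So $r\in M[g]$. Relabelling $P$ by an injection into $\kappa$ in $M$ puts $g$ in $\mathcal G$. ∎

We use two standard facts about forcing; see [J, Chapters 15–16] and [So].

- If $g$ and $h$ are generic for $\kappa$-posets and $g\in V[h]$, then $V[h]$ is a generic extension of $V[g]$ by a $\kappa$-poset. The quotient forcing can be taken to be a suborder of the poset for $h$.
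- A nontrivial extension by a countable poset is an extension by one Cohen real.

Applying Proposition 7 to a set that codes both $g$ and $r$, and then the first fact, gives the following.

**Corollary 8.** *For $g\in\mathcal G$ and $r\in\mathcal R$ there is $h\in\mathcal G$ such that $r\in M[h]$ and $M[h]$ is a generic extension of $M[g]$ by a $\kappa$-poset.* ∎

## 5. The three theories

Suppose $M\models\kappa=\omega$. We say that $\mathcal N$ has

- *type $0$* if $\mathcal R$ is the set of reals of $M$;
- *type $1$* if it does not have type $0$, but $\mathcal R$ is the set of reals of $M[g]$ for some $g\in\mathcal G$;
- *type $\omega_1$* otherwise.

**Proposition 9.** *Suppose $M\models\kappa=\omega$ and $\mathcal N$ has type $\nu$. For every sentence $\Phi$ of analysis,*
$$\mathcal N\models\Phi\iff M\models\text{“}\Phi\in\mathrm{Th}_\nu\text{”}.$$

*Proof.* By Lemma 5 we may replace $\mathcal N$ by $(\omega^M,\mathcal R)$. Type $0$ is immediate. In type $1$, the model $M[g]$ is a Cohen extension of $M$, and the result follows from the homogeneity of $\mathbb C$.

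Suppose the type is $\omega_1$. For a formula $\varphi$ of analysis, let $\varphi^*(\vec x)$ be the set-theoretic statement that $\mathbb C_{\omega_1}$ forces $\varphi$ of the ground-model parameters $\vec x$. The operation $*$ leaves atomic formulas unchanged. By homogeneity, it commutes with the connectives and the number quantifiers. ZFC also proves the following two facts.

(a) *For $\vec x\in V$, the statement $\varphi^*(\vec x)$ has the same truth value in $V$ and in a Cohen extension of $V$.* This holds because $\mathbb C\times\mathbb C_{\omega_1}\cong\mathbb C_{\omega_1}$.

(b) *If $(\exists Y\varphi)^*(\vec x)$ holds, then $\mathbb C$ forces $\exists Y\,\varphi^*(Y,\vec x)$.* A witness in a $\mathbb C_{\omega_1}$-extension $V[K]$ lies in $V[K{\restriction}\xi]$ for some countably infinite $\xi$. That model is a Cohen extension of $V$, and $V[K]$ is a $\mathbb C_{\omega_1}$-extension of it. Now use the homogeneity of both forcings.

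We prove by induction on $\varphi$ that, for all $g\in\mathcal G$ and all number and real parameters $\vec x$ in $M[g]$,
$$(\omega^M,\mathcal R)\models\varphi(\vec x)\iff M[g]\models\varphi^*(\vec x).$$
Only the step from $\varphi$ to $\exists Y\varphi$ needs an argument.

Suppose $r\in\mathcal R$ is a witness. Take $h$ from Corollary 8. By the induction hypothesis, $M[h]\models\varphi^*(r,\vec x)$, so $M[h]\models(\exists Y\varphi)^*(\vec x)$. The extension $M[g]\subseteq M[h]$ is trivial or Cohen. By (a), $M[g]\models(\exists Y\varphi)^*(\vec x)$.

Conversely, suppose $M[g]\models(\exists Y\varphi)^*(\vec x)$. Since the type is $\omega_1$, there is $r\in\mathcal R$ outside $M[g]$. Take $h$ from Corollary 8. Then $M[h]$ is a Cohen extension of $M[g]$. By (b), it contains a real $Y$ with $M[h]\models\varphi^*(Y,\vec x)$. We have $Y\in\mathcal R$, and the induction hypothesis shows that $Y$ is a witness.

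Taking $g$ trivial proves the proposition. ∎

**Proposition 10.** *If $M\models\mathrm{Abs}_\kappa$, then $\mathcal N$ and $M$ satisfy the same sentences of analysis.*

*Proof.* We show by induction on $\varphi$ that $(\omega^M,\mathcal R)$ and $M[g]$ agree on $\varphi(\vec x)$, for all $g\in\mathcal G$ and all parameters $\vec x$ in $M[g]$. Again only $\exists Y$ needs an argument.

A witness in $M[g]$ belongs to $\mathcal R$, and the induction hypothesis applies to it. A witness in $\mathcal R$ belongs to some $M[h]$ as in Corollary 8. It is a witness in $M[h]$ by the induction hypothesis, and $\mathrm{Abs}_\kappa$ transfers the existential statement from $M[h]$ to $M[g]$. ∎

### The terms $\theta_\Phi$

For a sentence $\Phi$ of analysis, let $\sigma_\Phi$ be the first-order sentence
$$\big(\kappa=\omega\ \wedge\ \Phi\in\mathrm{Th}_0\cap\mathrm{Th}_1\cap\mathrm{Th}_{\omega_1}\big)\ \vee\ \big(\mathrm{Abs}_\kappa\wedge\Phi\in\mathrm{Th}_0\big).$$

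By Propositions 9 and 10, every countable Henkin model of $\mathbb T$ in which $[\![\sigma_\Phi]\!]=1$ satisfies $\Phi$. By completeness,
$$\mathbb T,\ [\![\sigma_\Phi]\!]=1\ \vdash\ \Phi.$$
This holds for every $\Phi$, whether true or false.

Search for the first such derivation, and take its proof term. Substitute the realizers of Proposition 1 for the axioms of $\mathbb T$, and substitute $I$ for the hypothesis $[\![\sigma_\Phi]\!]=1$. Then apply the conversion term of §2.1 that restores the quantifiers $\forall^{\mathsf N}$. The result is $\theta_\Phi$.

The term $\theta_\Phi$ is closed and pure, and it is computable from $\Phi$ alone. By adequacy,
$$H\models\sigma_\Phi\quad\Longrightarrow\quad\theta_\Phi\Vdash\Phi\ \text{ for every pole.}\tag{$**$}$$

**Proof of Theorem D.** The first assertion follows from $(**)$. If $\Phi$ is false, then $\theta_{\neg\Phi}$ realizes $\neg\Phi$. So in a coherent algebra no proof-like term realizes $\Phi$. ∎

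**Proof of Theorem B.** Take $\kappa=\omega$, and let $U$ be the corresponding realized theory. Let $\Phi\notin U$ be a sentence of analysis. Then $U+\neg\Phi$ has a countable Henkin model, and its inner model $M$ is elementarily equivalent to $H$. By Proposition 9, the sentences of analysis true in this Henkin model form one of the theories $\mathrm{Th}_\nu$. That theory contains every sentence of analysis in $U$, and it omits $\Phi$.

So the sentences of analysis in $U$ are exactly those that lie in every $\mathrm{Th}_\nu$ containing all of them. ∎

## 6. Necessity

A sentence with a universal realizer belongs to $\mathrm{Th}_0$, because the empty pole gives the standard model [GM]. We now treat the other two theories. The given realizer may be any closed term, even one that contains continuation constants.

### 6.1 One Cohen real

**Proposition 11.** *In a standard calculus, every sentence of analysis with a universal realizer belongs to $\mathrm{Th}_1$.*

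*Proof.* Let $t$ be a universal realizer of $\Phi$. We build a pole that simulates Cohen forcing.

The *multiplicity* of an abstraction $\lambda x.u$ is the number of free occurrences of $x$ in $u$. For a term or stack $a$, let $m(a)$ be the finite set of multiplicities of the abstractions in $a$, including those inside continuation constants.

Evaluation substitutes only closed terms, so it does not change the multiplicity of any abstraction that survives a step. The only newly created abstractions are those in the numerals produced by $\mathsf{quote}$, and their multiplicities are at most $2$.

Choose $\ell>2$ above all members of $m(t)$. Let $\mathbb K$ be the Boolean completion of $\mathbb C$, and let $(c_n)_{n\ge\ell}$ enumerate a dense set of nonzero elements of $\mathbb K$. Put
$$h(a)=\bigwedge\{c_n:n\in m(a),\ n\ge\ell\}.$$
Then $h(t)=h(\bar n)=1$ for every numeral $\bar n$, and $h(u\cdot\pi)=h(u)\wedge h(\pi)$. Each $c_n$ is the value of a term, namely $\lambda x.x\cdots x$ with $n$ occurrences of $x$ in its body. Hence it is also the value of a stack.

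Evaluating $u\star\pi$ can only increase $h(u)\wedge h(\pi)$. Therefore
$${\perp\!\!\!\perp}=\{u\star\pi:h(u)\wedge h(\pi)=0\}$$
is a pole.

For $E\subseteq\Pi$, put $v(E)=\neg\bigvee_{\pi\in E}h(\pi)$. Then $u\Vdash A$ if and only if $h(u)\le v(\|A\|)$. By density, $v$ maps onto $\mathbb K$, and
$$\bigvee\{h(u):u\Vdash A\}=v(\|A\|).$$
It follows that
$$v(\|A\Rightarrow A'\|)=\neg v(\|A\|)\vee v(\|A'\|).$$
Also, $v$ turns unions into meets, and pushing a numeral onto a stack does not change its value under $h$.

By induction on formulas, $v(\|\Phi\|)$ is the Boolean value of $\Phi$ when predicate variables range over all maps $\omega^k\to\mathbb K$. This is the value of $\Phi$ in $V^{\mathbb K}$. Since $t\Vdash\Phi$ and $h(t)=1$, the value is $1$. ∎

### 6.2 Uncountably many Cohen reals

The next lemma is related to Krivine's results that a nontrivial $\gimel2$ can prevent the reals from being well-ordered [K12, K18].

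**Lemma 12.** *Let $\mathcal N$ be a countable Henkin model of $\mathbb T$ with $M\models\kappa=\omega$.*

1. *If $B=\{0,1\}$, then $\mathcal N$ has type $0$ or $1$.*
2. *If $B\ne\{0,1\}$ and $T\subseteq N$, then $\mathcal N$ has type $\omega_1$.*

*Proof.* (1) Here $D=\{1\}$, so the quotient map is injective and every class is visible. By Proposition 7, $T\cap\omega^M\in M[g]$ for some $g\in\mathcal G$. By (Cov), every $r\in\mathcal R$ has the form $\bigcup\{z_i:i\in T\cap\omega^M\}$ with $z\in M$. Hence $r\in M[g]$.

(2) Suppose that $\mathcal R$ is the set of reals of $M[g]$ for some $g\in\mathcal G$, possibly trivial. Since $B\neq\{0,1\}$, there is a nonzero $\alpha\in J$. For $x$ with $[\![x\subseteq\omega]\!]=1$, put
$$r_x=\{[n]:n\in N\text{ and }n\in x\text{ holds on }\alpha\}\in\mathcal R.$$

Let $X$ be the class of pairs $(x,\sigma)$ that belong everywhere to $\mathcal P(\omega)\times\mathcal P(\omega\times\omega)$ and satisfy $r_x=[\sigma]^g$. By our assumption and (Rep), every $x$ as above occurs in a pair in $X$.

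Take $z$ from (Cov). By fullness, choose $d$ such that, everywhere,
$$d=\{j\in\omega:\text{some }(x,\sigma)\in z_j\text{ has }j\notin x\}.$$
Choose $\sigma$ with $(d,\sigma)\in X$. Then choose $j\in T\subseteq N$ such that $(d,\sigma)\in z_j$ everywhere.

The statement $j\in d$ holds everywhere: if $j\notin d$, the pair $(d,\sigma)$ itself would witness $j\in d$. By the definition of $d$ and fullness, there are $x$ and $\tau$ such that $(x,\tau)\in z_j$ and $j\notin x$ everywhere.

Let $(x',\sigma')$ equal $(x,\tau)$ on $\alpha$ and $(d,\sigma)$ on $\neg\alpha$. This pair lies in $z_j$ everywhere, so it lies in $X$. Since $\neg\alpha\in D$, we have $[\sigma']=[\sigma]$. Therefore $r_{x'}=r_d$.

But $[j]\in r_d$, whereas $[j]\notin r_{x'}$ because $j\notin x'$ holds on the nonzero element $\alpha$. This is a contradiction. ∎

Let $\mathrm{Triv}$ be the sentence
$$\forall x\,\big([\![x\in2]\!]=1\hookrightarrow\big((x=0\hookrightarrow\bot)\Rightarrow(x=1\hookrightarrow\bot)\Rightarrow\bot\big)\big).$$
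It says that $B=\{0,1\}$. Its falsity value consists of the stacks $u_0\cdot u_1\cdot\pi$ in which at least one of $u_0,u_1$ realizes $\bot$.

**Proposition 13.** *In a deterministic calculus, every sentence of analysis with a universal realizer belongs to $\mathrm{Th}_{\omega_1}$.*

*Proof.* Let $\delta=\lambda x.xx$ and $\Omega=\delta\delta$. Keep the same terms and stacks, and enlarge the evaluation relation by the rule
$$\Omega\star\bar2\cdot t_i\cdot c\cdot\pi\succ c\star\bar i\cdot\pi .$$
Let $U$ be the realized theory of the enlarged calculus. Every pole of the enlarged calculus is a pole of the original one. So $U$ contains every sentence of analysis that had a universal realizer in the original calculus.

Put $q=\Omega\bar2$. For $i<\omega$, if $c\cdot\pi\in\|Ni\|$, then $q\star t_i\cdot c\cdot\pi\in{\perp\!\!\!\perp}$, so $q\cdot c\cdot\pi\in\|Ti\|$. For $i\notin\omega$ we have $\|Ti\|=\Pi$. Hence $\lambda\tau.\tau q$ universally realizes $\forall i\,(Ti\Rightarrow Ni)$, and this sentence belongs to $U$.

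Next we show that $\mathrm{Triv}\notin U$, by Krivine's method of threads. For each stack $\rho$, the processes $\Omega\star\rho$ and $\delta\star\delta\cdot\rho$ form a cycle of length two. Contract each of these cycles to a point. Because the original calculus is deterministic, every vertex of the resulting evaluation graph has at most one successor. The cycles for which $\rho$ begins with $\bar0$ or $\bar1$ have none. So no process reaches both a cycle of the first kind and a cycle of the second kind.

Suppose $t$ universally realizes $\mathrm{Triv}$. Fix a stack $\pi$, and let
$$p=t\star(\Omega\bar0)\cdot(\Omega\bar1)\cdot\pi.$$
Take as pole the set of processes that are not reachable from $p$. Then $p\notin{\perp\!\!\!\perp}$, so neither $\Omega\bar0$ nor $\Omega\bar1$ realizes $\bot$. Thus $p$ reaches both $\Omega\bar0\star\pi_0$ and $\Omega\bar1\star\pi_1$ for some stacks $\pi_0,\pi_1$. We have just seen that this is impossible.

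Therefore $U+\neg\mathrm{Triv}$ has a countable Henkin model. By Lemma 12(2) it has type $\omega_1$, and its inner model is elementarily equivalent to $H$. By Proposition 9, every sentence of analysis in $U$ belongs to $\mathrm{Th}_{\omega_1}$. ∎

## 7. Proofs of Theorems A and C

**Proof of Theorem A.** In every calculus, (3)$\Rightarrow$(2) is $(**)$ with $\kappa=\omega$, and (2)$\Rightarrow$(1) is trivial. A standard calculus without $\mathsf{fork}$ is deterministic. So (1)$\Rightarrow$(3) follows from the empty pole together with Propositions 11 and 13.

Now consider a standard calculus with $\mathsf{fork}$. By the empty pole and Proposition 11, a sentence with a universal realizer lies in $\mathrm{Th}_0\cap\mathrm{Th}_1$.

Conversely, $\mathsf{fork}$ universally realizes $\mathrm{Triv}$. By Lemma 12(1), every countable Henkin model of the realized theory $U$ has type $0$ or $1$. By Proposition 9, each such model satisfies $\mathrm{Th}_0\cap\mathrm{Th}_1$. Completeness gives $\mathrm{Th}_0\cap\mathrm{Th}_1\subseteq U$. ∎

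**Proof of Theorem C.** Cohen names for reals are coded by reals. So for each formula $\varphi$ of analysis there is a formula $\varphi^{\mathbb C}$ of analysis expressing that $\mathbb C$ forces $\varphi$. Cohen absoluteness says that the set
$$\mathrm{CA}=\{\forall\vec x\,(\varphi(\vec x)\Leftrightarrow\varphi^{\mathbb C}(\vec x)):\varphi\text{ a formula of analysis}\}$$
is contained in $\mathrm{Th}_0$.

We always have $\mathrm{CA}\subseteq\mathrm{Th}_{\omega_1}$. To see this, let $K$ be $\mathbb C_{\omega_1}$-generic and let $c$ be Cohen over $V[K]$. Any finite tuple $\vec x$ of reals of $V[K]$ lies in $V[K{\restriction}\xi]$ for some $\xi<\omega_1$. Both $V[K]$ and $V[K][c]$ are $\mathbb C_{\omega_1}$-extensions of that model. By homogeneity they agree on $\varphi(\vec x)$.

Assume (1). By Proposition 13, $\mathrm{Th}_0\subseteq\mathrm{Th}_{\omega_1}$. Both theories are complete and consistent, so they are equal. Hence $\mathrm{CA}\subseteq\mathrm{Th}_0$, which is (2).

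Assume (2). Then $\mathrm{CA}\subseteq\mathrm{Th}_0=\mathrm{Th}_1$, so Cohen absoluteness also holds in every Cohen extension. Extensions by countable posets are trivial or Cohen, so $\mathrm{Abs}_\omega$ holds. By $(**)$, every true $\Phi$ has the universal realizer $\theta_\Phi$ in every calculus. The converse implication in (1) comes from the empty pole.

We have shown above that (2) holds after adding $\omega_1$ Cohen reals. Finally, Woodin [W] showed that (2) holds if every projective set has the Baire property and every projective relation has a projective uniformization. Both hypotheses follow from projective determinacy [Ke]. ∎

## References

- [Bu] L. Bukovský, *Characterization of generic extensions of models of set theory*, Fund. Math. 83 (1973), 35–46.
- [Co] P. Corazza, *Forcing with non-wellfounded models*, Australas. J. Log. 5 (2007).
- [FFS] S.-D. Friedman, S. Fuchino and H. Sakai, *On the set-generic multiverse*, in Sets and Computations, World Scientific, 2017.
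- [GM] M. Guillermo and É. Miquey, *Classical realizability and arithmetical formulæ*, arXiv:1403.0875.
- [J] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.
- [Ka] A. Karagila, *Realizing realizability results with classical constructions*, arXiv:1905.08202.
- [Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- [K03] J.-L. Krivine, *Dependent choice, 'quote' and the clock*, Theoret. Comput. Sci. 308 (2003), 259–276.
- [K09] J.-L. Krivine, *Realizability in classical logic*, Panoramas et Synthèses 27 (2009), 197–229.
- [K11] J.-L. Krivine, *Realizability algebras: a program to well order ℝ*, Log. Methods Comput. Sci. 7(3:02) (2011).
- [K12] J.-L. Krivine, *Realizability algebras II: new models of ZF + DC*, Log. Methods Comput. Sci. 8(1:10) (2012).
- [K15] J.-L. Krivine, *On the structure of classical realizability models of ZF*, TYPES 2014, LIPIcs 39 (2015), 146–161; arXiv:1408.1868.
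- [K16] J.-L. Krivine, *Bar recursion in classical realisability: dependent choice and continuum hypothesis*, arXiv:1502.00112.
- [K18] J.-L. Krivine, *Realizability algebras III: some examples*, arXiv:1210.5065.
- [La] P. B. Larson, *The Stationary Tower: Notes on a Course by W. Hugh Woodin*, AMS University Lecture Series 32, 2004.
- [So] R. M. Solovay, *A model of set-theory in which every set of reals is Lebesgue measurable*, Ann. of Math. 92 (1970), 1–56.
- [W] W. H. Woodin, *On the consistency strength of projective uniformization*, in Proceedings of the Herbrand Symposium (Logic Colloquium '81), North-Holland, 1982, 365–384.
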